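\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}

\title{Lower bounds for periodic maximal operators with polynomial symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P$ be an integer polynomial in $d\ge2$ variables whose Hessian determinant is not identically zero. We show that for every $s<\frac{2d}{3d+4}$ there is $f\in H^s(\T^d)$ such that $e^{itP(D)}f$ diverges almost everywhere as $t\to0$. Eceizabarrena--Yu \cite{EY} conjectured that the critical exponent is $\frac{d}{2(d+1)}$ for nonsingular symbols and for the powers of the Laplacian. Our result disproves this for every such symbol in every dimension $d\ge2$. On the circle, we disprove it for every polynomial not of the form $a(\xi-b)^k+c$. We also improve their lower bound for the fractal problem, for every dimension of the divergence set. The proof uses lines having triple contact with the graph of $P$ modulo prime powers.
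\end{abstract}

\section{Introduction}

Let $P\in\Z[\xi_1,\dots,\xi_d]$ have degree $k\ge2$, and call $P$ \textit{nondegenerate} if $\det\nabla^2P$ is not the zero polynomial. Our main result is the following construction.

\begin{thm}\label{thm:frequencies}
Let $d\ge2$ and let $P$ be nondegenerate. For every sufficiently large $R$ there is a set $\Sigma\subseteq\Z^d\cap[-R,R]^d$ with $|\Sigma|\gtrsim R^{\frac{4d}{3d+4}}$ such that, for every $x\in\T^d$,
\begin{equation*}
\sup_{0<t\le1}\biggl|\sum_{\xi\in\Sigma}e\bigl(x\cdot\xi+tP(\xi)\bigr)\biggr|\ge\frac12|\Sigma|.
\end{equation*}
The supremum may be restricted to an arithmetic progression of times $t\lesssim R^{-\frac{2d}{3d+4}}$.
\end{thm}

Following \cite{EY}, let $s_P(\T^d)$ be the infimum of those $s$ for which
\begin{equation}\label{eq:maximal}
\Bigl\|\sup_{0<t\le1}|e^{itP(D)}f|\Bigr\|_{L^2(\T^d)}\lesssim\|f\|_{H^s(\T^d)}
\end{equation}
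holds for all trigonometric polynomials $f$. Taking $\hat f=1_\Sigma$ gives the following lower bound.

\begin{thm}\label{thm:maximal}
Let $d\ge2$ and let $P$ be nondegenerate. For every sufficiently large $R$ there is a nonzero $f$ with spectrum in $[-R,R]^d$ such that
\begin{equation*}
\inf_{x\in\T^d}\ \sup_{0<t\le1}|e^{itP(D)}f(x)|\gtrsim R^{\frac{2d}{3d+4}}\|f\|_{L^2}.
\end{equation*}
In particular, $s_P(\T^d)\ge\frac{2d}{3d+4}$.
\end{thm}

Summing these examples over a sparse sequence of scales produces a single divergent solution.

\begin{cor}\label{cor:divergence}
Let $d\ge2$, let $P$ be nondegenerate, and let $0\le s<\frac{2d}{3d+4}$. There are $f\in H^s(\T^d)$ and a sequence $t_i\to0^+$ such that
\begin{equation*}
\limsup_{i\to\infty}|e^{it_iP(D)}f(x)|=\infty\quad\text{for almost every }x\in\T^d.
\end{equation*}
\end{cor}

Eceizabarrena--Yu call $P$ \textit{nonsingular} if its leading form $P_k$ satisfies $\nabla P_k\ne0$ on $\C^d\setminus\{0\}$. They give the bound $s_P(\T^d)\ge\frac{d}{2(d+1)}$ for these symbols and for the powers of the Laplacian, $P=|\xi|^{2\nu}$. In \cite[Remark 1.3(a)]{EY} they conjecture that it is sharp:
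\begin{equation}\label{eq:conj}
s_P(\T^d)=\frac{d}{2(d+1)}.
\end{equation}
All of these symbols are nondegenerate. The Hessian of $|\xi|^{2\nu}$ is positive definite away from the origin. If $P$ is nonsingular, then $\nabla P_k\colon\C^d\to\C^d$ is a finite map, so its Jacobian determinant is nonzero, and this determinant is the leading form of $\det\nabla^2P$. Since $\frac{2d}{3d+4}>\frac{2d}{4d+4}$, Theorem \ref{thm:maximal} shows that for $d\ge2$ there is \textit{no} such symbol for which \eqref{eq:conj} holds. For $d=1$, we show in Section \ref{sec:circle} that $s_P(\T^1)\ge\frac13$ unless $P=a(\xi-b)^k+c$. We do not determine the exact value of $s_P(\T^d)$; see Remark \ref{rmk:upper}.

Our frequencies lie in a coset of a lattice on which $P$ is affine modulo a large integer. Gottlieb Fenves--Tan \cite{GFT} and Cen--Gao--Zhang \cite{CGZ} introduced this device for $P=|\xi|^2$. Their cosets come from the non-horizontal lines that the paraboloid contains modulo suitable primes. For $\nu\ge2$ the graph of $|\xi|^{2\nu}$ contains no such line, even over $\C$. We use instead the tangent lines in null directions of the Hessian. They have contact of order three with the graph, and they exist for every nondegenerate symbol when $d\ge2$. Ordinary tangency corresponds to the exponent in \eqref{eq:conj}, and the additional order of contact accounts for the gain.

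The construction also applies to the fractal problem. A probability measure $\mu$ on $\T^d$ is \textit{$\alpha$-Frostman} if $\mu(B)\lesssim_\mu r^\alpha$ for all balls $B$ of radius $r$. Let $s_P(\T^d,\alpha)$ be the infimum of those $s$ for which \eqref{eq:maximal} holds with $L^2(\mu)$ on the left, for every such $\mu$. For nonsingular $P$, \cite[Theorem 1.2]{EY} states that
\begin{equation}\label{eq:EYfractal}
s_P(\T^d,\alpha)\ge\frac d2-\frac{d\alpha}{2(d+1)}.
\end{equation}
The next theorem shows that, for $d\ge2$, this is not sharp for any $\alpha>0$.

\begin{thm}\label{thm:fractal}
Let $d\ge2$, let $P$ be nondegenerate, and for $0<\alpha\le d$ put
\begin{equation*}
\sigma_d(\alpha)=\frac d2-\frac{3d\alpha}{2(3d+4)}.
\end{equation*}
Then $s_P(\T^d,\alpha)\ge\sigma_d(\alpha)$. Moreover, if $0\le s<\sigma_d(\alpha)$, there are $f\in H^s(\T^d)$ and $t_i\to0^+$ such that $\limsup_i|e^{it_iP(D)}f(x)|=\infty$ on a set of positive $\alpha$-dimensional Hausdorff measure.
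\end{thm}

\textbf{Earlier work on the problem}. Carleson \cite{Car} asked how much regularity ensures that a solution of the Schr\"odinger equation converges almost everywhere to its datum. On $\R^d$ the critical exponent is $\frac{d}{2(d+1)}$, by work of Carleson, Dahlberg--Kenig \cite{DK}, Bourgain \cite{Bou}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}. Euclidean counterexamples for symbols of higher degree were found by An--Chu--Pierce \cite{ACP}. Two features of our examples have Euclidean precedents. Luc\`a--Rogers \cite{LR} use a travelling lattice of peaks, and Rogers--Vargas--Vega \cite{RVV} use a line in the graph of a nonelliptic symbol (see also Chu \cite{Chu}).

For $P=|\xi|^2$ on $\T^d$, the condition $s>\frac{d}{d+2}$ is sufficient, by Moyua--Vega \cite{MV}, Wang--Zhang \cite{WZ} and Compaan--Luc\`a--Staffilani \cite{CLS}. The papers \cite{GFT,CGZ} show that this exponent is sharp for $d\ge2$, so that \eqref{eq:conj} fails for the Laplacian itself. The corresponding fractal problem is treated in \cite{EL,GFT}. For the symbols of degree $k\ge3$ considered in \cite{EY}, the lower bounds proved there, by means of Deligne's estimate for complete exponential sums, are the best we know of in the literature. That paper also collects the upper bounds that follow from Strichartz estimates. For $|\xi|^{2\nu}$ they read $s_P(\T^d)\le\min\{\frac{\nu d}{d+2},\frac d2\}$.

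\textbf{Notation}. We write $e(s)=e^{2\pi is}$, $\T^d=\R^d/\Z^d$, and
\begin{equation*}
e^{itP(D)}f(x)=\sum_{\xi\in\Z^d}\hat f(\xi)e\bigl(x\cdot\xi+tP(\xi)\bigr).
\end{equation*}
As in \cite{EL}, the series means the limit of its partial sums over the cubes $|\xi|_\infty\le M$. Our divergence statements include the assertion that these limits exist at the points and times in question. The closed $r$-neighborhood of $X$ is $\Nc_r(X)$, and the dual of a lattice $L$ is $L^*$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Constants may depend on $d$, $P$ and the exponents, but not on the scale $R$ or the prime $p$.

\section{Proof of Theorem \ref{thm:frequencies}}

We first reduce the theorem to finding a coset on which $P$ is affine, subject to a condition on short vectors. We then build a large family of such cosets, and show by counting that one of them satisfies the condition.

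\subsection{Affine pieces}

In this subsection $d\ge1$ is arbitrary.

\begin{defn}
An \textit{affine piece} of $P$ is a triple $(\gamma,L,m)$, where $\gamma\in\Z^d$, $L\subseteq\Z^d$ is a subgroup of finite index, and $m\in\N$, such that
\begin{equation*}
\chi\colon L\to\Z/m\Z,\qquad\chi(\ell)=P(\gamma+\ell)-P(\gamma),
\end{equation*}
is a group homomorphism. We attach to it the data
\begin{equation*}
L_0=\ker\chi,\qquad I=[\Z^d:L],\qquad J=[L:L_0],\qquad N=(IJ)^{1/d}.
\end{equation*}
The piece is \textit{$c$-balanced} if every nonzero vector of $L_0$ has length at least $cN$.
\end{defn}

The next lemma puts the mechanism of \cite{GFT,CGZ} in a form that applies to any symbol.

\begin{lemma}\label{lem:peaks}
For each $c>0$ there is $C_0\ge1$ such that the following hold for every $c$-balanced affine piece, with implicit constants depending only on $c$ and $d$.
\begin{enumerate}
\item[(a)] The set $X=L_0^*/\Z^d$ satisfies $\Nc_{C_0/N}(X)=\T^d$.
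\item[(b)] For every $R\ge N/(6C_0)$ there is $\Sigma\subseteq\{\xi\in\Z^d:R\le|\xi|_\infty\lesssim R\}$ with $|\Sigma|\gtrsim R^d/I$ such that
\begin{equation}\label{eq:peaks}
\max_{1\le j\le J}\biggl|\sum_{\xi\in\Sigma}e\Bigl(x\cdot\xi+\frac jmP(\xi)\Bigr)\biggr|\ge\frac12|\Sigma|\qquad\text{for all }x\in\Nc_{1/(6R)}(X).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $L_0$ has covolume $N^d$ and first minimum at least $cN$. By Minkowski's second theorem all its successive minima are $O(N)$, so it has a basis of vectors of length $O(N)$; see \cite{Cas}. By Cramer's rule, the vectors of the dual basis have length $O(1/N)$. This proves (a).

Since $L\supseteq L_0$, there is $C_1\lesssim1$ such that every ball of radius $C_1N$ contains a fundamental domain for $L$. Take such a domain $\Omega$ in the ball centered at $(2R+C_1N,0,\dots,0)$. The average of $|(\gamma+L)\cap B_R(y)|$ over $y\in\Omega$ equals $\operatorname{vol}(B_R)/I$. Choose $y\in\Omega$ for which the count is at least this average, and put
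\begin{equation*}
\Sigma=(\gamma+L)\cap B_R(y).
\end{equation*}
This set has the required size and location.

The image of $\chi$ is cyclic of order $J$. Hence $\ell\mapsto e(\chi(\ell)/m)$ generates the character group of $L/L_0$. For $z\in L_0^*$, the map $\ell\mapsto e(-z\cdot\ell)$ is a character of $L/L_0$, so it equals $e(j\chi(\ell)/m)$ for some $1\le j\le J$. For this $j$, the quantity $e(z\cdot\xi+jP(\xi)/m)$ is constant on $\gamma+L$. If $|x-z|\le1/(6R)$, it follows that
\begin{equation*}
\biggl|\sum_{\xi\in\Sigma}e\Bigl(x\cdot\xi+\frac jmP(\xi)\Bigr)\biggr|=\biggl|\sum_{\xi\in\Sigma}e\bigl((x-z)\cdot(\xi-y)\bigr)\biggr|\ge|\Sigma|\cos\frac\pi3.\qedhere
\end{equation*}
\end{proof}

\subsection{Lines of triple contact}

For the rest of this section, $d\ge2$ and $P$ is nondegenerate. Write $g(\gamma)=\nabla P(\gamma)$ and $H(\gamma)=\nabla^2P(\gamma)$. Over any field, call a pair of vectors $(\gamma,v)$ \textit{admissible} if
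\begin{equation*}
v\cdot H(\gamma)v=0,\qquad\det H(\gamma)\ne0,\qquad g(\gamma)\cdot v\ne0.
\end{equation*}

\begin{lemma}\label{lem:admissible}
There is a number field $K$ such that, for every sufficiently large prime $p$ that splits completely in $K$, there are at least $\frac12p^{2d-1}$ admissible pairs in $\F_p^d\times\F_p^d$.
\end{lemma}

\begin{proof}
Choose $\gamma_0\in\Z^d$ with $\det H(\gamma_0)\ne0$ and $g(\gamma_0)\ne0$. The null vectors of a nondegenerate quadratic form in $d\ge2$ variables span $\overline\Q{}^d$. So there is $v_0\in\overline\Q{}^d$ for which $(\gamma_0,v_0)$ is admissible. Let $\Phi(\gamma,v)$ be an irreducible factor of $v\cdot H(\gamma)v$ over $\overline\Q$ that vanishes at this point, and put $\Psi(\gamma,v)=\det H(\gamma)\,(g(\gamma)\cdot v)$. Let $K$ contain the coefficients of $\Phi$ and the coordinates of $v_0$.

For large $p$ splitting completely in $K$, reduce modulo a prime above $p$. We obtain polynomials over $\F_p$. By the Noether--Ostrowski theorem, $\Phi$ remains absolutely irreducible for all but finitely many $p$. It therefore has $p^{2d-1}+O(p^{2d-3/2})$ zeros, by the Lang--Weil estimate \cite{LW}; both results can be found in \cite[Chapter V]{Sch}. The reduction of $(\gamma_0,v_0)$ shows that $\Phi$ does not divide $\Psi$, so the two polynomials have $O(p^{2d-2})$ common zeros. Every other zero of $\Phi$ is admissible.
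\end{proof}

Let $p$ be an odd prime. Let $\mathcal A$ be the set of pairs $(\gamma,v)\in(\Z/p^3\Z)^d\times\F_p^d$ that are admissible modulo $p$. To such a pair we associate the lattice
\begin{equation*}
\Lambda(\gamma,v)=\bigl\{w\in\Z^d:\ w\cdot H(\gamma)v\equiv0\ (\mathrm{mod}\ p),\ \ w\cdot g(\gamma)\equiv0\ (\mathrm{mod}\ p^3)\bigr\}.
\end{equation*}

\begin{lemma}\label{lem:piece}
For every $(\gamma,v)\in\mathcal A$ there is an affine piece of $P$ with
\begin{equation*}
m=p^6,\qquad I=p^{3d},\qquad J=p^4,\qquad L_0=p^3\Lambda(\gamma,v).
\end{equation*}
\end{lemma}

\begin{proof}
Lift $\gamma$ to $\Z^d$, and abbreviate $g=g(\gamma)$ and $H=H(\gamma)$. Since $Hv\ne0$ in $\F_p^d$ and $p$ is odd, we can lift $v$ to $\Z^d$ so that $v\cdot Hv\equiv0\pmod{p^2}$. Define
\begin{equation*}
W=\{w\in\Z^d:w\cdot Hv\equiv0\ (\mathrm{mod}\ p)\},\qquad U=\Z v+pW,\qquad L=p^2U.
\end{equation*}
The lattice $pW$ has index $p^{d+1}$ in $\Z^d$. It contains $pv$ but not $v$. Hence $U$ has index $p^d$, and $I=p^{3d}$.

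For $u=av+pw$ with $a\in\Z$ and $w\in W$, we have
\begin{equation*}
u\cdot Hu=a^2\,v\cdot Hv+2ap\,w\cdot Hv+p^2\,w\cdot Hw\equiv0\pmod{p^2}.
\end{equation*}
The Taylor coefficients of $P$ at $\gamma$ are integers. In the expansion of $P(\gamma+p^2u)$, the terms of order at least three are thus divisible by $p^6$. So is the quadratic term $\frac12p^4\,u\cdot Hu$. Therefore
\begin{equation*}
P(\gamma+p^2u)-P(\gamma)\equiv p^2\,g\cdot u\pmod{p^6}\qquad(u\in U),
\end{equation*}
and $(\gamma,L,p^6)$ is an affine piece. As $g\cdot v$ is prime to $p$, the image of $\chi$ has order $J=p^4$.

Finally, $p^2u\in L_0$ if and only if $g\cdot u\equiv0\pmod{p^4}$. For $u=av+pw$ this forces $p\mid a$, so that $u=pw'$ with $w'\in W$. The condition then reads $g\cdot w'\equiv0\pmod{p^3}$. This gives $L_0=p^3\Lambda(\gamma,v)$.
\end{proof}

\subsection{Avoiding short vectors}

The pieces of Lemma \ref{lem:piece} have $N=p^{3+4/d}$. Such a piece is $c$-balanced exactly when the nonzero vectors of $\Lambda(\gamma,v)$ have length at least $cp^{4/d}$. We arrange this by a union bound, as is done for the Laplacian in \cite{CGZ}.

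\begin{lemma}\label{lem:short}
There is $c>0$ such that, for every prime $p$ as in Lemma \ref{lem:admissible}, some $(\gamma,v)\in\mathcal A$ satisfies $|w|\ge cp^{4/d}$ for all nonzero $w\in\Lambda(\gamma,v)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:admissible} gives $|\mathcal A|\ge\frac12p^{4d-1}$. Choose $(\gamma,v)\in\mathcal A$ uniformly at random. Let $0<c<1$, and fix $w\in\Z^d$ with $0<|w|<cp^{4/d}$. Since $|w|<p^2$, we can write $w=p^iw'$ with $i\in\{0,1\}$ and $w'\not\equiv0\pmod p$. We count the pairs with $w\in\Lambda(\gamma,v)$.

First, $\gamma$ must be a zero modulo $p^{3-i}$ of the polynomial $\phi(\gamma)=w'\cdot g(\gamma)$. The gradient of $\phi$ is $H(\gamma)w'$, which is nonzero modulo $p$ at every $\gamma$ occurring in $\mathcal A$. In particular, $\phi$ is a nonzero polynomial over $\F_p$, and it has at most $kp^{d-1}$ zeros there. By Hensel's lemma, a zero at which the gradient does not vanish has $p^{2d-2+i}$ lifts to $(\Z/p^3\Z)^d$ that are zeros modulo $p^{3-i}$. So there are at most $kp^{3d-3+i}$ possibilities for $\gamma$.

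Suppose that $i=1$. For each $\gamma$, the quadratic form $v\cdot H(\gamma)v$ has at most $2p^{d-1}$ zeros. Hence
\begin{equation}\label{eq:prob1}
\mathbb P\bigl(w\in\Lambda(\gamma,v)\bigr)\le4kp^{-2}.
\end{equation}

Suppose that $i=0$ and $d\ge3$. Then $v$ must also lie in the hyperplane orthogonal to the nonzero vector $H(\gamma)w\in\F_p^d$. A nondegenerate quadratic form cannot vanish on a subspace of dimension $d-1>d/2$. It therefore has at most $2p^{d-2}$ zeros on this hyperplane, and
\begin{equation}\label{eq:prob0}
\mathbb P\bigl(w\in\Lambda(\gamma,v)\bigr)\le4kp^{-4}.
\end{equation}

Suppose that $i=0$ and $d=2$. Modulo $p$, the vector $H(\gamma)v$ is nonzero and orthogonal to $v$, whereas $g(\gamma)$ is not orthogonal to $v$. These two vectors span $\F_p^2$, so $w$ cannot be orthogonal to both. The probability is zero, and \eqref{eq:prob0} holds again.

For any $r>0$, at most $(3r)^d$ nonzero integer vectors have length less than $r$. So there are at most $(3c)^dp^4$ vectors $w$ to consider, and at most $(3c)^dp^{4-d}\le(3c)^dp^2$ of them have $i=1$. By \eqref{eq:prob1} and \eqref{eq:prob0}, the probability that $\Lambda(\gamma,v)$ contains one of them is at most $8k(3c)^d$. This is less than $1$ if $c$ is small.
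\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frequencies}]
Let $p$ be a large prime that splits completely in $K$. Lemmas \ref{lem:piece} and \ref{lem:short} give a $c$-balanced affine piece with $N=p^{(3d+4)/d}$, where $c$ does not depend on $p$. Apply Lemma \ref{lem:peaks}(b) at the scale $N/(6C_0)$. We obtain a set $\Sigma$ of frequencies of size $O(N)$ with
\begin{equation*}
|\Sigma|\gtrsim N^d/I=p^4=N^{\frac{4d}{3d+4}}.
\end{equation*}
By Lemma \ref{lem:peaks}(a), the bound \eqref{eq:peaks} holds for every $x\in\T^d$. The times used are $j/p^6$ with $1\le j\le p^4$, and they are at most $p^{-2}=N^{-\frac{2d}{3d+4}}$.

By Chebotarev's theorem, the interval $[Y,2Y]$ contains a completely split prime for all large $Y$. Given a large $R$, we can therefore choose $p$ so that $N\asymp R$ and $\Sigma\subseteq[-R,R]^d$.
\end{proof}

\begin{rmk}\label{rmk:upper}
Let $P=|\xi|^{2\nu}$, and let $f$ have spectrum in $|\xi|\le R$. Write $f=\sum_{0\le n\le R^2}f_n$, where $f_n$ has spectrum on the sphere $|\xi|^2=n$. Then
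\begin{equation*}
\sup_t|e^{itP(D)}f|\le\sum_n|f_n|\le(R^2+1)^{1/2}\Bigl(\sum_n|f_n|^2\Bigr)^{1/2}.
\end{equation*}
This standard observation and Theorem \ref{thm:maximal} give
\begin{equation*}
\frac{2d}{3d+4}\le s_{|\xi|^{2\nu}}(\T^d)\le1\qquad(d\ge2,\ \nu\ge2).
\end{equation*}
We do not know whether the lower bound is sharp.
\end{rmk}

\section{Divergence on fractal sets}

In this section we prove Corollary \ref{cor:divergence} and Theorem \ref{thm:fractal}. Both follow from one proposition, which we also use on the circle.

\begin{prop}\label{prop:divergence}
Let $d\ge1$, $c>0$ and $0<\kappa<1$. Suppose that $P$ has a sequence of $c$-balanced affine pieces with
\begin{equation*}
N\to\infty,\qquad I=N^{\kappa d},\qquad J/m\to0.
\end{equation*}
Let $0<\alpha\le d$ and $0\le s<\frac12(d-\kappa\alpha)$. Then there is an $\alpha$-Frostman measure $\mu$, equal to Lebesgue measure if $\alpha=d$, for which the $L^2(\mu)$ version of \eqref{eq:maximal} fails. Moreover, there are $f\in H^s(\T^d)$ and $t_i\to0^+$ such that $\limsup_i|e^{it_iP(D)}f(x)|=\infty$ for $\mu$-almost every $x$.
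\end{prop}

We begin by fixing the parameters. If $\alpha=d$, put $\beta=d$. Otherwise take $\beta\in(\alpha,d)$ close to $\alpha$. Since $\kappa<1$, in either case we can arrange that
\begin{equation*}
\sigma=\frac{d-\kappa\beta}2\quad\text{satisfies}\quad\delta=\sigma-\max\Bigl\{s,\frac{d-\alpha}2\Bigr\}>0.
\end{equation*}
We select pieces from the given sequence one at a time, and mark the data of the $n$th with a subscript $n$. Put
\begin{equation*}
R_n=\frac{N_n^{d/\beta}}{6C_0},\qquad r_n=\frac1{6R_n},\qquad\Tc_n=\{j/m_n:1\le j\le J_n\},\qquad\Tc_{<n}=\bigcup_{l<n}\Tc_l.
\end{equation*}
Let $X_n$ and $\Sigma_n$ be given by Lemma \ref{lem:peaks} at the scale $R_n$. Then
\begin{equation}\label{eq:size}
|\Sigma_n|\gtrsim R_n^dN_n^{-\kappa d}\asymp R_n^{2\sigma}.
\end{equation}
At each step we take $N_n$ so large that $R_n\ge2$, that $R_n>|\xi|_\infty$ for all $\xi\in\Sigma_{n-1}$, and that
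\begin{equation}\label{eq:growth}
4^n\bigl(1+|\Tc_{<n}|\bigr)R_n^{-\delta}\log R_n\le2^{-n}.
\end{equation}
The measure comes from a Cantor construction like that of \cite[Section 3]{GFT}.

\begin{lemma}\label{lem:cantor}
If $N_n$ grows sufficiently fast, then $\bigcap_n\Nc_{r_n}(X_n)$ supports an $\alpha$-Frostman measure $\mu$. If $\alpha=d$, we may take $\mu$ to be Lebesgue measure.
\end{lemma}

\begin{proof}
If $\alpha=d$, then $r_n=C_0/N_n$, and each neighborhood is all of $\T^d$. Assume that $\alpha<\beta<d$. Start with one closed ball of radius $r_0=\frac14$ and mass $w_0=1$.

Suppose that generation $n-1$ consists of disjoint closed balls of radius $r_{n-1}$, each of mass $w_{n-1}$. By Lemma \ref{lem:peaks}(a), for large $N_n$ there is an integer $M_n\asymp(r_{n-1}N_n)^d$ such that the concentric half of each ball contains $M_n$ points of $X_n$ that are $N_n^{-1}$-separated. Generation $n$ consists of the closed $r_n$-balls about these points, each with mass $w_n=w_{n-1}/M_n$. Since $\beta<d$, we have $r_nN_n\to0$ as $N_n\to\infty$. So for large $N_n$ the new balls are disjoint and lie inside their parents, and all their centers are $N_n^{-1}$-separated. Also,
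\begin{equation*}
w_n\asymp w_{n-1}r_{n-1}^{-d}N_n^{-d}\asymp w_{n-1}r_{n-1}^{-d}r_n^\beta.
\end{equation*}
Since $\beta>\alpha$, we have $w_n\le r_n^\alpha$ once $N_n$ is large enough.

These masses define a probability measure $\mu$ on the intersection of the generations. Let $B$ be a ball of radius $r$, where $r_n\le r\le r_{n-1}$ and $n\ge2$. It meets $O(1+(rN_n)^d)$ balls of generation $n$, so
\begin{equation*}
\mu(B)\lesssim w_n+w_{n-1}(r/r_{n-1})^d\le r_n^\alpha+r_{n-1}^\alpha(r/r_{n-1})^d\le2r^\alpha.
\end{equation*}
For $r\ge r_1$ we simply use $\mu(B)\le r_1^{-\alpha}r^\alpha$.
\end{proof}

To control the Fourier series at a fixed time, we use a standard estimate of Rademacher--Menshov type. Let $S_Mh$ be the partial Fourier sum of $h$ over $|\xi|_\infty\le M$, and let $S^*h=\sup_M|S_Mh|$.

\begin{lemma}\label{lem:trace}
Let $\mu$ be $\alpha$-Frostman, and let $h$ have spectrum in $|\xi|_\infty\le R$, where $R\ge2$. Then
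\begin{equation*}
\|S^*h\|_{L^2(\mu)}\lesssim_\mu R^{\frac{d-\alpha}2}(\log R)\|h\|_{L^2(\T^d)}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\varphi$ be a Schwartz function with $\hat\varphi=1$ on $[-1,1]^d$, and let $\varphi_R$ be the periodization of $R^d\varphi(R\,\cdot)$. Then $h=h*\varphi_R$, so $|h|^2\lesssim|h|^2*|\varphi_R|$. The Frostman condition gives $\int|\varphi_R(x-y)|\,d\mu(x)\lesssim_\mu R^{d-\alpha}$ for all $y$. Hence
\begin{equation}\label{eq:trace}
\|h\|_{L^2(\mu)}^2\lesssim_\mu R^{d-\alpha}\|h\|_{L^2(\T^d)}^2.
\end{equation}
For a dyadic interval of integers $\omega\subseteq[0,2R]$, let $h_\omega$ be the part of $h$ with $|\xi|_\infty\in\omega$. Each $S_Mh$ is a sum of $O(\log R)$ such parts, so $(S^*h)^2\lesssim(\log R)\sum_\omega|h_\omega|^2$. Apply \eqref{eq:trace} to each $h_\omega$, and use that each frequency belongs to $O(\log R)$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:divergence}]
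Let $\mu$ be given by Lemma \ref{lem:cantor}, and define
\begin{equation*}
f_n(x)=\frac{4^n}{|\Sigma_n|}\sum_{\xi\in\Sigma_n}e(x\cdot\xi),\qquad u_{n,t}=e^{itP(D)}f_n,\qquad f=\sum_{n\ge1}f_n.
\end{equation*}
By \eqref{eq:size} we have $\|f_n\|_{L^2}\lesssim4^nR_n^{-\sigma}$. Then \eqref{eq:growth} gives $\|f_n\|_{H^s}\lesssim2^{-n}$, and so $f\in H^s$. On the other hand, \eqref{eq:peaks} gives
\begin{equation}\label{eq:block}
\max_{t\in\Tc_n}|u_{n,t}(x)|\ge\tfrac12\,4^n\qquad(x\in\operatorname{supp}\mu).
\end{equation}
Thus the functions $f_n$ violate the $L^2(\mu)$ version of \eqref{eq:maximal}.

To handle the later blocks at the times $\Tc_n$, put
\begin{equation*}
G(x)=\sum_{l\ge2}\ \sum_{t\in\Tc_{<l}}S^*u_{l,t}(x).
\end{equation*}
By Lemma \ref{lem:trace} and \eqref{eq:growth},
\begin{equation*}
\|G\|_{L^2(\mu)}\lesssim_\mu\sum_l|\Tc_{<l}|\,4^lR_l^{-\delta}\log R_l<\infty.
\end{equation*}
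So $\mu$-almost every $x$ lies in $\operatorname{supp}\mu$ and has $G(x)<\infty$. Fix such an $x$, and let $t\in\Tc_n$. The sets $\Sigma_l$ lie in disjoint, increasing cubic shells. Each cubic partial sum of $e^{itP(D)}f(x)$ therefore consists of some complete blocks $u_{l,t}(x)$ and a partial sum of the next block. Since $\sum_{l>n}S^*u_{l,t}(x)\le G(x)$, these partial sums converge to $\sum_lu_{l,t}(x)$. Using \eqref{eq:block} for $l=n$, and $|u_{l,t}|\le4^l$ for $l<n$, we find
\begin{equation*}
\max_{t\in\Tc_n}|e^{itP(D)}f(x)|\ge\frac{4^n}2-\sum_{l<n}4^l-G(x)\ge\frac{4^n}6-G(x).
\end{equation*}
List the elements of $\Tc_1,\Tc_2,\dots$ in turn to obtain the sequence $(t_i)$. It tends to zero because $J_n/m_n\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:divergence} and Theorem \ref{thm:fractal}]
The pieces of Lemmas \ref{lem:piece} and \ref{lem:short} have $N^d=p^{3d+4}$, $I=p^{3d}$ and $J/m=p^{-2}$. So Proposition \ref{prop:divergence} applies with $\kappa=\frac{3d}{3d+4}$, and then $\frac12(d-\kappa\alpha)=\sigma_d(\alpha)$. A set of full $\mu$-measure has positive $\alpha$-dimensional Hausdorff measure by the mass distribution principle. This proves Theorem \ref{thm:fractal}. Corollary \ref{cor:divergence} is the case $\alpha=d$, where $\mu$ is Lebesgue measure and $\sigma_d(d)=\frac{2d}{3d+4}$.
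\end{proof}

\section{The case of the circle}\label{sec:circle}

A nondegenerate quadratic form in one variable has no nonzero null vector, so there are no admissible pairs when $d=1$. Triple contact now occurs only at the inflection points of $P$. These are finite in number, but one is enough, because a lattice in $\R$ is always balanced.

\begin{thm}\label{thm:circle}
Let $P\in\Z[\xi]$, and let $q\ge3$ be an integer. Suppose that $P''$ has a complex root $\gamma_0$ of multiplicity $q-2$ with $P'(\gamma_0)\ne0$. Then
\begin{equation*}
s_P(\T^1)\ge\frac12-\frac1{2q},\qquad s_P(\T^1,\alpha)\ge\frac12-\frac\alpha{2q}\quad(0<\alpha\le1).
\end{equation*}
The divergence statements of Corollary \ref{cor:divergence} and Theorem \ref{thm:fractal} hold for all $s\ge0$ below these exponents.
\end{thm}

\begin{proof}
Let $p$ be a large prime that splits completely in $\Q(\gamma_0)$. Embed this field in $\Q_p$. Then $\gamma_0\in\Z_p$ and $P'(\gamma_0)$ is a unit. Choose $\gamma\in\Z$ with $\gamma\equiv\gamma_0\pmod{p^q}$. The Taylor coefficients of $P$ of orders $2,\dots,q-1$ vanish at $\gamma_0$, so at $\gamma$ they are divisible by $p^q$. Hence
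\begin{equation*}
P(\gamma+pu)-P(\gamma)\equiv P'(\gamma)\,pu\pmod{p^q}\qquad(u\in\Z).
\end{equation*}
Thus $(\gamma,p\Z,p^q)$ is an affine piece, with $L_0=p^q\Z$, $I=p$, $J=p^{q-1}$ and $N=p^q$. It is $1$-balanced, and $J/m=1/p$. Apply Proposition \ref{prop:divergence} with $\kappa=1/q$.
\end{proof}

\begin{cor}\label{cor:circle}
Let $P\in\Z[\xi]$ have degree $k\ge2$. If $P$ is not of the form $a(\xi-b)^k+c$, then $s_P(\T^1)\ge\frac13$. In particular, \eqref{eq:conj} fails for $P$.
\end{cor}

\begin{proof}
Let $\rho$ be the number of distinct complex roots of $P'$. By hypothesis $\rho\ge2$. Counted with multiplicity, $P''$ has $k-2$ roots, and exactly $k-1-\rho<k-2$ of them are roots of $P'$. So Theorem \ref{thm:circle} applies with some $q\ge3$.
\end{proof}

For example, $P=\xi^k+\xi$ with $k\ge3$ has $s_P(\T^1)\ge\frac12-\frac1{2k}$. So no exponent below the Sobolev embedding exponent $\frac12$ suffices for all degrees at once.

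By Theorem \ref{thm:maximal} and Corollary \ref{cor:circle}, the only symbols for which \eqref{eq:conj} can hold are the polynomials $a(\xi-b)^k+c$ in one variable. They include the Schr\"odinger symbol $\xi^2$ and the Airy symbol $\xi^3$. Their graphs have no non-horizontal line of triple contact, and our argument does not decide these cases.

\end{document}
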